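\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\tF}{\tilde{\mathcal F}}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\ld}{\Lambda}
\newcommand{\unit}{\mathbb I}
\newcommand{\vn}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\id}{id}

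\title{Mixed state topological order under decoherence:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata associated a braided $C^*$-tensor category with each mixed state of a two-dimensional quantum spin system satisfying approximate Haag duality. She proved that decoherence yields a faithful braided tensor functor from the category of the final state to that of the initial state. We give a short proof of this theorem. One formula carries a sector through the dynamics into the system together with its environment, and a second, a sum of matrix units, removes the environment. The proof also shows that stabilization never changes the category of a state with properly infinite cone algebras.
\end{abstract}

\section{Introduction}

Topological order in two dimensions is described by anyons, and for gapped ground states this description has a rigorous form. It originates in the superselection theory of algebraic quantum field theory \cite{DHR,BF} and was brought to quantum spin systems by Naaijkens \cite{N}. Ogata \cite{O22} showed that, under approximate Haag duality, it gives an invariant of gapped phases. A real system is coupled to an environment, and one would like to know what remains of its anyons afterwards \cite{CP,SP,EC}.

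In \cite{O25}, Ogata extended the theory to mixed states and showed that the category of a decohered state maps faithfully to the category of the original state. This theorem underlies the monotonicity of the $S$-matrix and the twists \cite{O26}. Its proof, the only one known to us, has three parts: a functor from a subsystem to the whole system, invariance under automorphisms, and a stabilization theorem. The second part is referred to the argument of \cite{O22}. The third is the longest, and rests on two maximality arguments and the comparison theory of projections.

Here we obtain the theorem from two direct constructions. The first treats the subsystem and the automorphism together. The second removes the environment by an explicit partial isometry. From \cite{O25} we take only the construction of the category, which is needed to state the theorem. Everything about functors is proved below.

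\subsection{Two-dimensional quantum spin systems}

General notation and a few textbook facts are collected in Appendix~\ref{notation}. A quantum spin system is a UHF algebra $\cA=\bigotimes_{z\in\mathbb Z^2}\mathrm M_d$, where $d\ge2$ may depend on the system. For $\Gamma\subset\mathbb R^2$, the sites in $\Gamma$ generate a subalgebra $\cA_\Gamma$. The tensor product of two systems is again a system, with $(\cA\otimes\cB)_\Gamma=\cA_\Gamma\otimes\cB_\Gamma$.

Put $e_\theta=(\cos\theta,\sin\theta)$. A cone with half-opening $\varphi\in(0,\pi)$ is a set
\[
\ld=\{x+re_{\theta'} : r>0,\ |\theta'-\theta|<\varphi\},\qquad x\in\mathbb R^2,
\]
and $\arg\ld=[\theta-\varphi,\theta+\varphi]$ modulo $2\pi$. Replacing $\varphi$ by $\varphi+\delta<\pi$ gives the cone $\ld_\delta$, and we set $\ld(t)=\ld+te_\theta$. As $t$ grows, $\ld(t)$ decreases and eventually misses any given bounded set.

We fix a closed arc $[\theta_0-\varphi_0,\theta_0+\varphi_0]$ with $0<\varphi_0<\pi$. Let $\cC$ be the directed set of cones $\ld$ such that $\arg\ld$ misses this arc. Any given cone belongs to $\cC$ for a suitable arc. For $\ld,\ld'\in\cC$ we write $\ld\leftarrow\ld'$ if $\arg\ld'$ lies strictly below $\arg\ld$ in the interval $(\theta_0+\varphi_0,\theta_0-\varphi_0+2\pi)$.

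\subsection{Approximate Haag duality and cone algebras}

For a state $\omega$ on $\cA$ with GNS representation $\pi$, we write $\cM=\pi(\cA)''$ and $\cM_\Gamma=\pi(\cA_\Gamma)''$.

\begin{defn}[\cite{O25}]\label{ahd}
The state $\omega$ satisfies \emph{approximate Haag duality} if, for all $\zeta\in(0,\pi)$ and $0<\varepsilon<(\pi-\zeta)/4$, one can find $R\ge0$ and a decreasing function $f$ tending to $0$ with the following property. Each cone $\ld$ of half-opening $\zeta$ admits unitaries $U\in\cM$ and $U_t\in\cM_{\ld_{2\varepsilon}(-t)}$, $t\ge0$, such that
\[
\cM\cap\cM_{\ld^c}'\subset U\cM_{\ld_\varepsilon(-R)}U^*,\qquad \|U-U_t\|\le f(t).
\]
It has \emph{properly infinite cone algebras} if $\cM_\ld$ is properly infinite for every cone $\ld$. We call $\omega$ \emph{admissible} if it has both properties.
\end{defn}

If $\omega$ satisfies approximate Haag duality and $\psi$ is a pure product state on another system, then $\omega\otimes\psi$ is admissible (Lemma~\ref{adm}). Passing to $\omega\otimes\psi$ is called stabilization.

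\subsection{Mixed state superselection sectors}

\begin{defn}\label{sector}
For a $*$-homomorphism $\rho:\cA\to\cM$, not necessarily unital, and a cone $\ld$, set
\[
\cV_{\rho\ld}=\{V\in\cM : VV^*=\rho(\unit),\ \ V\pi(a)=\rho(a)V\ \text{ for all } a\in\cA_{\ld^c}\}.
\]
We write $\rho\in\cO_\omega$ if $\cV_{\rho\ld}\neq\emptyset$ for every cone $\ld$. We write $\rho\in\cO_{\omega,\ld_0}$ if moreover $\rho(\unit)\in\cV_{\rho\ld_0}$, that is,
\begin{equation}\label{loc}
\rho(a)=\rho(\unit)\pi(a)=\pi(a)\rho(\unit),\qquad a\in\cA_{\ld_0^c}.
\end{equation}
\end{defn}

\begin{rem}
In \cite{O25}, the conditions on $V\in\cM$ are that $V^*V$ commutes with $\pi(\cA_{\ld^c})$ and that $V\pi(a)V^*=\rho(a)$ on $\cA_{\ld^c}$. These give $VV^*=\rho(\unit)$, so $V$ is a partial isometry and $\rho(a)V=V\pi(a)V^*V=V\pi(a)$. The converse is immediate, so the two definitions agree. We allow $\rho=0$, since a product of nonzero objects can vanish when $\cM$ is not a factor. This is harmless, because faithful functors send nonzero objects to nonzero objects.
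\end{rem}

For admissible $\omega$ and $\ld_0\in\cC$, the set $\cO_{\omega,\ld_0}$ is the set of objects of a braided $C^*$-tensor category $C_{\omega,\ld_0}$, which we recall in Section~\ref{cat}.

\subsection{Main result}

\begin{defn}
An automorphism $\alpha$ of a system $\cA$ is \emph{cone-preserving} if, for all cones $\ld$ and $\ld_\delta$ with $\delta>0$, there is a unitary $u\in\cA$ such that
\begin{equation}\label{cp}
\alpha(\cA_\ld)\subset u\cA_{\ld_\delta}u^*.
\end{equation}
\end{defn}

An approximately-factorizable automorphism \cite[Definition 5.1]{O25} has, for all such $\ld$ and $\delta$, the form $\Ad u\circ\Xi\circ(\alpha_\ld\otimes\alpha_{\ld^c})$. Here $u\in\cA$ is unitary, $\alpha_\ld$ and $\alpha_{\ld^c}$ are automorphisms of $\cA_\ld$ and $\cA_{\ld^c}$, and $\Xi$ is an automorphism supported in a subset of $\ld_\delta$. It is therefore cone-preserving. We will not need the other conditions in that definition.

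The first assertion below contains the main theorem of \cite{O25} (Theorem 1.12; our references follow the version of January 2025).

\begin{thm}\label{main}
Let $\omega_1,\omega_2$ be states on a system $\cA$ satisfying approximate Haag duality, and let $\psi_1,\psi_2$ be pure product states on systems $\cB_1,\cB_2$. Suppose that
\[
\omega_2=(\omega_1\otimes\psi_1)\circ\alpha|_{\cA}
\]
for an approximately-factorizable, or merely cone-preserving, automorphism $\alpha$ of $\cA\otimes\cB_1$. Then for every $\ld_0\in\cC$ there is a faithful unitary braided tensor functor
\[
C_{\omega_2\otimes\psi_2,\ld_0}\longrightarrow C_{\omega_1\otimes\psi_2,\ld_0}.
\]
If $\omega_1$ and $\omega_2$ have properly infinite cone algebras, there is also such a functor $C_{\omega_2,\ld_0}\to C_{\omega_1,\ld_0}$.
\end{thm}

Along the way we prove the following. In \cite[Theorem 1.9, Proposition 1.11]{O25} it is obtained when $\omega$ is pure or has already been stabilized once.

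\begin{thm}\label{stab}
Let $\omega$ be an admissible state, let $\psi$ be a pure product state on another system, and let $\ld_0\subset\ld_1$ be cones in $\cC$. Then
\[
E:C_{\omega,\ld_0}\to C_{\omega\otimes\psi,\ld_1},\qquad E(\rho)=\rho\otimes\pi_\psi,\quad E(R)=R\otimes\unit,
\]
is a fully faithful strict braided tensor $*$-functor. Every object of $C_{\omega\otimes\psi,\ld_1}$ is unitarily isomorphic to some $E(\rho)$.
\end{thm}

Several ingredients are borrowed. The overall plan is Ogata's. So are the case $\beta=\id$ of Proposition~\ref{ind}, the fullness of $E$, and Lemma~\ref{adm} \cite[Section 3, Lemma 4.4]{O25}. Correcting an intertwiner by the inner part of a factorization comes from the stability proofs in \cite{NO,O22}. That a product state carries no charge because its cone algebras are of type~I is the idea of \cite[Theorem 4.5]{NO}. Conjugating two copies of a type~I factor by a sum of matrix units is classical, as is absorbing a multiplicity into a properly infinite algebra; see \cite{BBC} for absorption in sector theory.

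Our contribution is twofold. We compare the braidings directly, through Lemma~\ref{transport}, so the state $(\omega_1\otimes\psi_1)\circ\alpha$ needs neither duality nor a category of its own. We also use the fact that Definition~\ref{sector} does not prescribe $V^*V$, so no projections have to be compared. In related work, stacking of pure states is treated in \cite{BGNW}, and approximate Haag duality itself is simplified in \cite{LLN}. Neither result is used here.

Section~\ref{cat} recalls the category. Section~\ref{sub} constructs the functor associated with a subsystem. Theorem~\ref{stab} is proved in Section~\ref{stabsec}, and Theorem~\ref{main} in Section~\ref{mainsec}.

\section{The braided $C^*$-tensor category}\label{cat}

Let $\omega$ be admissible and $\ld_0\in\cC$. The following data define the strict braided $C^*$-tensor category $C_{\omega,\ld_0}$ \cite[Theorem 2.1]{O25}. We denote its monoidal product by $\times$.

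\begin{description}
\item[(i)] The objects are the elements of $\cO_{\omega,\ld_0}$. The space $\Mor(\rho,\sigma)$ consists of the $R\in\sigma(\unit)\cM\rho(\unit)$ with $R\rho(a)=\sigma(a)R$ for all $a\in\cA$, and $\id_\rho=\rho(\unit)$.
\item[(ii)] Let $\cF\supset\pi(\cA)$ be the norm closure of $\bigcup_{\ld\in\cC}\cM_\ld$. Each object $\rho$ determines a unique $*$-endomorphism $T_\rho$ of $\cF$ which satisfies $T_\rho\pi=\rho$ and is normal on $\cM_\ld$ for every $\ld\in\cC$.
\item[(iii)] The tensor unit is $\pi$. For $R\in\Mor(\rho,\rho')$ and $S\in\Mor(\sigma,\sigma')$,
\[
\rho\times\sigma=T_\rho\circ\sigma,\qquad R\times S=R\,T_\rho(S).
\]
\item[(iv)] The braiding is the norm limit
\[
\epsilon(\rho,\sigma)=\lim_{t\to\infty}V_t\,T_\rho(V_t^*),\qquad V_t\in\cV_{\sigma\ld(t)}.
\]
It does not depend on the choice of $\ld\in\cC$ with $\ld_0\leftarrow\ld$, nor on the choice of the $V_t$.
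\end{description}
The operators $S$ and $V_t$ commute with $\cM_{\Gamma^c}$ for some $\Gamma\in\cC$. Hence they lie in $\cF$ by Definition~\ref{ahd}, and the formulas make sense.

\begin{lem}\label{conj}
Let $\rho\in\cO_\omega$ and $W\in\cM$ with $WW^*=\rho(\unit)$. Then $\rho^W:=W^*\rho(\cdot)W$ belongs to $\cO_\omega$, and
\[
W^*W=\rho^W(\unit),\qquad W\rho^W(a)=\rho(a)W,\quad a\in\cA.
\]
If $W\in\cV_{\rho\ld}$, then $\rho^W\in\cO_{\omega,\ld}$.
\end{lem}

\begin{proof}
The identity $WW^*=\rho(\unit)$ makes $\rho^W$ multiplicative and gives the displayed formulas. These show that $W^*V\in\cV_{\rho^W\ld}$ whenever $V\in\cV_{\rho\ld}$. For the last assertion take $V=W$.
\end{proof}

\section{The functor associated with a subsystem}\label{sub}

In this section $\omega$ and $\tilde\omega$ are admissible states on $\cA$ and $\tA=\cA\otimes\cB$, with GNS representations $\pi$ and $\tpi$. Algebras belonging to $\tilde\omega$ carry a tilde. We assume that
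\begin{equation}\label{restr}
\omega(a)=\langle\xi,\tpi\beta(a)\xi\rangle,\qquad a\in\cA,
\end{equation}
where $\beta$ is a cone-preserving automorphism of $\tA$ and $\xi$ is a cyclic vector for $\tpi$.

The restriction of $\tpi\beta|_\cA$ to the closure of $\tpi\beta(\cA)\xi$ is a GNS representation of $\omega$. Restriction to this subspace therefore maps $\tpi\beta(\cA)''$ normally onto $\cM$. The map is injective: if $x$ is in its kernel, then $x\,\tpi\beta(a\otimes b)\xi=\tpi\beta(b)\,x\,\tpi\beta(a)\xi=0$ for all $a,b$, and $\xi$ is cyclic. Its inverse is a normal unital embedding
\[
j:\cM\to\tM\cap\tpi\beta(\cB)',\qquad j\pi(a)=\tpi\beta(a).
\]
For $\rho\in\cO_\omega$, we can thus define a $*$-homomorphism $\hat\rho:\tA\to\tM$ by
\begin{equation}\label{hat}
\hat\rho\bigl(\beta(a\otimes b)\bigr)=j(\rho(a))\,\tpi\beta(b).
\end{equation}
Then $\hat\pi=\tpi$ and $\hat\rho(\unit)=j(\rho(\unit))$. For any $X\in\cM$ and $\Gamma\subset\mathbb R^2$, the definition gives
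\begin{equation}\label{int}
X\rho=\sigma X\ \text{ on }\cA_\Gamma
\quad\Longrightarrow\quad
j(X)\hat\rho=\hat\sigma\,j(X)\ \text{ on }\beta(\tA_\Gamma).
\end{equation}

\begin{lem}\label{transport}
Let $\ld=\Gamma_\delta$ be a cone with $\delta>0$, let $\rho\in\cO_\omega$, and let $V_s\in\cV_{\rho\Gamma(s)}$ for $s\ge0$. Then there are $Y_s\in\cV_{\hat\rho\ld}$ with $\|Y_s-j(V_s)\|\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
Choose a unitary $u\in\tA$ with $\beta(\tA_\Gamma)\subset u\tA_\ld u^*$. Taking commutants in $\tA$, we get
\[
u\tA_{\ld^c}u^*\subset\beta(\tA_{\Gamma^c})\subset\beta(\tA_{\Gamma(s)^c}).
\]
By \eqref{int}, the map $D_s(y)=j(V_s)\tpi(y)-\hat\rho(y)j(V_s)$ vanishes on $\beta(\tA_{\Gamma(s)^c})$. These algebras increase with $s$ and have dense union, and $\|D_s\|\le2$. Hence $\|D_s(y)\|\to0$ for every $y\in\tA$. Now set
\[
Y_s=\hat\rho(u^*)\,j(V_s)\,\tpi(u).
\]
Then $Y_sY_s^*=\hat\rho(\unit)$, and for $y\in\tA_{\ld^c}$ we have
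\[
Y_s\tpi(y)-\hat\rho(y)Y_s=\hat\rho(u^*)D_s(uyu^*)\tpi(u)=0.
\]
So $Y_s\in\cV_{\hat\rho\ld}$. Finally, $Y_s-j(V_s)=\hat\rho(u^*)D_s(u)\to0$.
\end{proof}

\begin{prop}\label{ind}
Suppose that $\ld_0,\ld_1\in\cC$ satisfy $\beta(\tA_{\ld_0})\subset\tA_{\ld_1}$. Then $\rho\mapsto\hat\rho$, $R\mapsto j(R)$ is a faithful strict braided tensor $*$-functor $C_{\omega,\ld_0}\to C_{\tilde\omega,\ld_1}$.
\end{prop}

\begin{proof}
Let $\rho,\sigma\in\cO_{\omega,\ld_0}$. Every cone has the form $\Gamma_\delta$, so $\hat\rho\in\cO_{\tilde\omega}$ by Lemma~\ref{transport}. Taking commutants gives $\tA_{\ld_1^c}\subset\beta(\tA_{\ld_0^c})$. Applying \eqref{int} to $\rho(\unit)\in\cV_{\rho\ld_0}$, we find $\hat\rho(\unit)\in\cV_{\hat\rho\ld_1}$, so $\hat\rho\in\cO_{\tilde\omega,\ld_1}$. By \eqref{int} again, $j$ sends $\Mor(\rho,\sigma)$ into $\Mor(\hat\rho,\hat\sigma)$. Since $j$ is an injective $*$-homomorphism, we have a faithful $*$-functor.

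Next we show that $j(\cF)\subset\tF$ and
\begin{equation}\label{Tj}
T_{\hat\rho}\circ j=j\circ T_\rho\quad\text{on }\cF.
\end{equation}
Given $\ld\in\cC$, choose $\delta>0$ with $\ld_\delta\in\cC$, and choose $u$ as in \eqref{cp} for $\beta$. Then
\[
j(\cM_\ld)\subset\tpi(u)\tM_{\ld_\delta}\tpi(u)^*\subset\tF.
\]
The map $T_{\hat\rho}$ is normal on the middle algebra, because $T_{\hat\rho}(\tpi(u)x\tpi(u)^*)=\hat\rho(u)T_{\hat\rho}(x)\hat\rho(u)^*$. So both sides of \eqref{Tj} are normal on $\cM_\ld$. Both send $\pi(a)$ to $j(\rho(a))$. Hence they agree on each $\cM_\ld$, and by norm continuity on $\cF$.

From \eqref{hat} and \eqref{Tj} we obtain
\[
T_{\hat\rho}\hat\sigma\bigl(\beta(a\otimes b)\bigr)
=j(T_\rho\sigma(a))\,j(\rho(\unit))\,\tpi\beta(b)
=j(T_\rho\sigma(a))\,\tpi\beta(b).
\]
Thus $\hat\rho\times\hat\sigma=\widehat{\rho\times\sigma}$. Likewise $j(R)\times j(S)=j(R)\,j(T_\rho(S))=j(R\times S)$. Together with $\hat\pi=\tpi$, this says that the functor is a strict tensor functor.

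For the braiding, take $\ld=\Gamma_\delta\in\cC$ with $\ld_0\leftarrow\ld$ and $\ld_1\leftarrow\ld$. Then also $\ld_0\leftarrow\Gamma$. Apply Lemma~\ref{transport} to the cones $\ld(n)=\Gamma(n)_\delta$, $n\ge1$. This gives an increasing sequence $t_n\to\infty$ and operators $V_n\in\cV_{\sigma\Gamma(t_n)}$, $Y_n\in\cV_{\hat\sigma\ld(n)}$ with $\|Y_n-j(V_n)\|<1/n$. By \eqref{Tj},
\[
\epsilon(\hat\rho,\hat\sigma)=\lim_nY_nT_{\hat\rho}(Y_n^*)
=\lim_nj\bigl(V_nT_\rho(V_n^*)\bigr)=j\bigl(\epsilon(\rho,\sigma)\bigr).\qedhere
\]
\end{proof}

\section{Stabilization}\label{stabsec}

Let $\omega$ be a state on $\cA$, and let $\psi$ be a pure product state on $\cB$ with GNS representation $(\cK,\pi_\psi)$. For every cone $\ld$ we have $\cK=\cK_\ld\otimes\cK_{\ld^c}$, with both factors infinite-dimensional and separable. The algebras $\pi_\psi(\cB_\ld)''$ and $\pi_\psi(\cB_{\ld^c})''$ are $B(\cK_\ld)$ and $B(\cK_{\ld^c})$. The state $\tilde\omega=\omega\otimes\psi$ has GNS representation $\tpi=\pi\otimes\pi_\psi$, so
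\[
\tM=\cM\vn B(\cK),\qquad \tM_\ld=\cM_\ld\vn B(\cK_\ld).
\]

\subsection{Preparation}

\begin{lem}\label{adm}
If $\omega$ satisfies approximate Haag duality, then $\tilde\omega$ is admissible.
\end{lem}

\begin{proof}
The algebra $\tM_\ld$ contains $B(\cK_\ld)$ unitally, so it is properly infinite. An element of $\tM\cap\tM_{\ld^c}'$ acts trivially on $\cK_{\ld^c}$, and its matrix entries in a basis of $\cK_\ld$ lie in $\cM\cap\cM_{\ld^c}'$. Hence
\[
\tM\cap\tM_{\ld^c}'=(\cM\cap\cM_{\ld^c}')\vn B(\cK_\ld).
\]
As $\ld\subset\ld_\varepsilon(-R)$, the unitaries $U\otimes\unit$ and $U_t\otimes\unit$ satisfy Definition~\ref{ahd} with the same $R$ and $f$.
\end{proof}

\begin{lem}\label{hotel}
Suppose that $\cM_\ld$ is properly infinite. Let $\cP\subset\unit\otimes B(\cK)$ be a type~I factor with matrix units $(e_{kl})$. Then there is an isometry $S\in(\cM_\ld\otimes\unit)\vee\cP$ with $e_{00}S=S$.
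\end{lem}

\begin{proof}
Take isometries $s_k\in\cM_\ld$ with mutually orthogonal ranges, and put $S=\sum_k(s_k\otimes\unit)e_{0k}$. The $k$-th term is a partial isometry with initial projection $e_{kk}$ and final projection $(s_ks_k^*\otimes\unit)e_{00}$.
\end{proof}

\subsection{Removing the environment}

\begin{proof}[Proof of Theorem \ref{stab}]
Apply Proposition~\ref{ind} with $\beta=\id$ and with $\xi$ the GNS vector of $\tilde\omega$. Then $j(x)=x\otimes\unit$, and the resulting functor is $E$. If $X\in\Mor(E\rho,E\sigma)$ and $b\in\cB$, then
\[
X\tpi(b)=X\,(E\rho)(b)=(E\sigma)(b)\,X=\tpi(b)X.
\]
So $X=R\otimes\unit$ with $R\in\Mor(\rho,\sigma)$, and $E$ is full.

Now let $\rho\in\cO_{\tilde\omega,\ld_1}$. We first bring $\rho$ into the form $\gamma\otimes\pi_\psi$. Let $(e_{kl})$ be matrix units of the type~I factor $\cP=\tpi(\cB_{\ld_1})''$. Since $T_\rho$ is normal on $\cP\subset\tM_{\ld_1}$, the operators $f_{kl}=T_\rho(e_{kl})$ are matrix units with $\sum_kf_{kk}=\rho(\unit)$. They lie in the weak closure of $\rho(\cB_{\ld_1})$, so by \eqref{loc} they commute with $\tpi(\cB_{\ld_1^c})$. With $S$ given by Lemma~\ref{hotel} for $\ld_1$ and $\cP$, set
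\begin{equation}\label{W}
W=\sum_kf_{k0}\,S^*e_{0k}\in\tM.
\end{equation}
Because $S^*e_{00}S=\unit$, the $k$-th term is a partial isometry with final projection $f_{kk}$. Its initial projection lies under $e_{kk}$. Hence the sum converges strongly, and
\[
WW^*=\rho(\unit),\qquad We_{kl}=f_{k0}S^*e_{0l}=f_{kl}W.
\]
By normality, the second identity gives
\begin{equation}\label{WB}
W\tpi(b)=\rho(b)W
\end{equation}
for $b\in\cB_{\ld_1}$. Every factor in \eqref{W} commutes with $\tpi(\cB_{\ld_1^c})$, so by \eqref{loc} the identity \eqref{WB} also holds for $b\in\cB_{\ld_1^c}$. It therefore holds on all of $\cB$, and
\[
\rho^W(a)\tpi(b)=\rho^W(a\otimes b)=\tpi(b)\rho^W(a),\qquad a\in\cA,\ b\in\cB.
\]
Thus $\rho^W(\cA)\subset\cM\otimes\unit$, and $\rho^W=\gamma\otimes\pi_\psi$ for a $*$-homomorphism $\gamma:\cA\to\cM$.

Next we show that $\gamma\in\cO_\omega$. Let $\ld$ be any cone. By Lemma~\ref{conj}, there is $V\in\cV_{\rho^W\ld}$. Apply Lemma~\ref{hotel} to $\ld$ and the factor $\unit\otimes B(\cK)$. We get an isometry $S_\ld\in\cM_\ld\vn B(\cK)$ with $(\unit\otimes p)S_\ld=S_\ld$, where $p$ is a rank one projection. Then
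\[
(\unit\otimes p)\,VS_\ld^*=v\otimes p
\]
for some $v\in\cM$. From $VS_\ld^*S_\ld V^*=\gamma(\unit)\otimes\unit$ we get $vv^*=\gamma(\unit)$. For $a\in\cA_{\ld^c}$, the operator $\pi(a)\otimes\unit$ commutes with $S_\ld^*$, and $V(\pi(a)\otimes\unit)=(\gamma(a)\otimes\unit)V$. Hence $v\pi(a)=\gamma(a)v$, and $v\in\cV_{\gamma\ld}$.

Finally, take $v\in\cV_{\gamma\ld_0}$. By Lemma~\ref{conj}, $\gamma^v\in\cO_{\omega,\ld_0}$, and $W(v\otimes\unit)$ is a unitary morphism from $E(\gamma^v)$ to $\rho$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

We begin with the second assertion, so assume that $\omega_1$ and $\omega_2$ are admissible. By Lemma~\ref{adm}, the state $\tilde\omega=\omega_1\otimes\psi_1$ on $\tA=\cA\otimes\cB_1$ is admissible too. Let $\Omega$ be its GNS vector. Choose $\delta>0$ with $\ld_1=(\ld_0)_\delta\in\cC$, and a unitary $u$ with $\alpha(\tA_{\ld_0})\subset u\tA_{\ld_1}u^*$. Put
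\[
\beta=\Ad u^*\circ\alpha,\qquad \xi=\tpi(u^*)\Omega.
\]
Then $\beta$ is cone-preserving, $\beta(\tA_{\ld_0})\subset\tA_{\ld_1}$, the vector $\xi$ is cyclic, and \eqref{restr} holds for $\omega_2$. Proposition~\ref{ind} and Theorem~\ref{stab} give strict braided tensor $*$-functors
\[
C_{\omega_2,\ld_0}\xrightarrow{\ G\ }C_{\tilde\omega,\ld_1}\xleftarrow{\ E\ }C_{\omega_1,\ld_0},
\]
where $G$ is faithful and $E$ is an equivalence. The required functor $F$ is $G$ followed by a quasi-inverse of $E$.

Explicitly, choose for each $\rho$ an object $F(\rho)$ and a unitary $W_\rho:EF(\rho)\to G(\rho)$. For the tensor unit, choose the tensor unit and $W=\unit$. Since $E$ is fully faithful, the formulas
\[
EF(R)=W_\sigma^*\,G(R)\,W_\rho,\qquad E(J_{\rho,\sigma})=W_{\rho\times\sigma}^*\,(W_\rho\times W_\sigma),
\]
for $R\in\Mor(\rho,\sigma)$, define a faithful $*$-functor $F$ and natural unitaries $J_{\rho,\sigma}:F(\rho)\times F(\sigma)\to F(\rho\times\sigma)$. These are identities when $\rho$ or $\sigma$ is the unit. Under $E$, both sides of the associativity condition for $J$ become $W_{\rho\times\sigma\times\tau}^*(W_\rho\times W_\sigma\times W_\tau)$. By naturality of the braiding, $F(\epsilon(\rho,\sigma))J_{\rho,\sigma}$ and $J_{\sigma,\rho}\,\epsilon(F\rho,F\sigma)$ both become $W_{\sigma\times\rho}^*\,\epsilon(G\rho,G\sigma)\,(W_\rho\times W_\sigma)$. So $(F,J)$ is a faithful unitary braided tensor functor.

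For the first assertion, note that $\omega_1\otimes\psi_2$ and $\omega_2\otimes\psi_2$ are admissible by Lemma~\ref{adm}. Let $\alpha'$ be the automorphism of $(\cA\otimes\cB_2)\otimes\cB_1$ which acts as $\alpha$ on $\cA\otimes\cB_1$ and trivially on $\cB_2$. It is cone-preserving, and
\[
\omega_2\otimes\psi_2=\bigl((\omega_1\otimes\psi_2)\otimes\psi_1\bigr)\circ\alpha'|_{\cA\otimes\cB_2}.
\]
The second assertion, applied to the system $\cA\otimes\cB_2$, gives the functor $C_{\omega_2\otimes\psi_2,\ld_0}\to C_{\omega_1\otimes\psi_2,\ld_0}$. \qed

\appendix
\section{Notation}\label{notation}

We write $\unit$ for all units and $\Ad u(x)=uxu^*$. The algebras $\cA$ and $\cB$ are regarded as subalgebras of $\cA\otimes\cB$. The symbols $\vn$ and $\vee$ denote the von Neumann tensor product and the generated von Neumann algebra. Normal means $\sigma$-weakly continuous. Matrix units of a type~I factor are indexed by $0,1,2,\dots$ and satisfy $\sum_ke_{kk}=\unit$. For $C^*$-tensor categories and unitary tensor functors we follow \cite{NT}, without requiring the unit to be simple.

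The following standard facts are used without comment; see \cite{T} for (b)--(d).
\begin{description}
\item[(a)] The commutant of $\cA_\Gamma$ in $\cA$ is $\cA_{\Gamma^c}$. To see this, approximate an element of the commutant by an element of $\cA_X$ with $X$ finite, and average over the unitary group of $\cA_{X\cap\Gamma}$.
\item[(b)] A von Neumann algebra is properly infinite if and only if it contains an infinite sequence of isometries with mutually orthogonal ranges.
\item[(c)] A sum of partial isometries with mutually orthogonal initial projections and mutually orthogonal final projections converges $*$-strongly to a partial isometry. Its initial and final projections are the sums of those of the terms.
\item[(d)] The commutant of $\unit\otimes B(\cK)$ in $\cM\vn B(\cK)$ is $\cM\otimes\unit$. If $p$ is a rank one projection, the corner of $\cM\vn B(\cK)$ cut out by $\unit\otimes p$ is $\cM\otimes p$.
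\end{description}

\end{document}
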